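\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title[The optimal growth rate in a cone]{Height of minimal surfaces:\\ the optimal growth rate in a cone}
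\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how fast the volume of a stationary $n$-varifold can grow
when it lies in a cone of aperture $\eps$ about an $n$-plane. In every dimension
and codimension, polynomial growth is forced precisely when the cone is too
narrow to contain a catenoid. In that range the optimal exponent is an explicit
function $d_n(\eps)=n+n(n-1)\eps^2+O(\eps^4)$, and integral varifolds attain it.

In $\R^3$ the exponent is optimal even among smooth, connected, properly immersed
minimal surfaces. In particular, no cone is narrow enough to force quadratic area
growth, which answers a question of Colding and Minicozzi. We also complete their
holomorphic thresholds, in all dimensions and including the critical aperture.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The monotonicity formula bounds the volume of a minimal submanifold from below.
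In general there is no bound from above: already in $\R^3$, properly immersed
minimal surfaces can have exponential area growth \cite{CMM}. Colding and
Minicozzi discovered that an upper bound does follow from a bound on the height
over a plane. Sublinear height gives Euclidean volume growth, and linear height
with small slope gives polynomial growth \cite{CM1}; see \cite{CM2} for a survey.

The linear case is the subject of \cite{CM}. Let $\Pi$ be an $n$-plane in
$\R^{n+k}$, with $n\ge2$ and $k\ge1$. Let $P$ and $P^\perp$ be the orthogonal
projections to $\Pi$ and $\Pi^\perp$, and put
\[
 S_{\eps,K}=\{x:|P^\perp x|\le\eps|Px|+K\},\qquad C_\eps=S_{\eps,0}.
\]
By \cite[Theorem 0.3]{CM}, there is a threshold aperture $\delta_n$, at most
$0.66\ldots$, below which stationary integral varifolds in $S_{\eps,K}$ grow
polynomially. For small $\eps$ the exponent is at most $n+c_n\eps^2$, and there
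are singular examples in $\R^3$ with exponent $2+\frac45\eps^2$. The threshold and
the best exponent were not determined. Also left open was the question that
motivates \cite{CM}: must a complete properly immersed minimal surface in a
sufficiently narrow cone have quadratic area growth? We settle all three.

\subsection{Minimal surface thresholds}
The answer is expressed in terms of the $n$-dimensional catenoid
$\{|Px|=f(x_{n+1})\}\subset\R^{n+1}$, where
\begin{equation}\label{e:f}
 f\,f''=(n-1)(1+f'^2),\qquad f(0)=1,\quad f'(0)=0 .
\end{equation}
The function $t/f(t)$ increases on an interval $[0,t_n]$ and then decreases. Its
maximum $\eps_n$ is the aperture of the smallest cone containing the catenoid. For
$0\le\eps<\eps_n$, let $t\in[0,t_n)$ solve $t/f(t)=\eps$ and define
\begin{equation}\label{e:d}
 d_n(\eps)=1+(n-1)\,\frac{1+\eps^2}{1-\eps f'(t)} .
\end{equation}
This is a smooth function that increases from $n$ to $\infty$ on $[0,\eps_n)$, and
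\[
 d_n(\eps)=n+n(n-1)\,\eps^2+O(\eps^4).
\]
When $n=2$ we have $f=\cosh$ and $\eps_2\approx0.6627$.

We write $\|V\|$ for the mass of a varifold $V$. A class of examples has
\emph{arbitrarily fast growth} if, for each nondecreasing function $\Phi$, one of
them has volume at least $\Phi(R)$ in $B_R$ for all large $R$.

\begin{theorem}[Optimal growth]\label{t:main}
In every dimension $n\ge2$ and codimension $k\ge1$:
\begin{enumerate}
\item[(i)] If $\eps<\eps_n$, there is $C=C(n,k,\eps)$ so that every stationary
$n$-varifold $V$ supported in $S_{\eps,K}$ satisfies
\[
 \|V\|(B_R)\le C\Big(\frac Rs\Big)^{d_n(\eps)}\|V\|(B_s)
 \qquad\text{whenever } R\ge s>CK .
\]
\item[(ii)] If $0<\eps<\eps_n$ and $K>0$, there are a stationary integral varifold
$V$ in $S_{\eps,K}$ and $c>0$ with $\|V\|(B_R)\ge c\,R^{d_n(\eps)}$ for all large $R$.
\item[(iii)] If $\eps\ge\eps_n$, there are stationary integral varifolds in $C_\eps$
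with arbitrarily fast growth.
\end{enumerate}
\end{theorem}

Thus $\delta_n=\eps_n$. Part (i) does not assume integrality, or even
rectifiability. Part (iii) uses the sums of catenoids from \cite[Section 6]{CM} and
is included to complete the picture.

Part (i) comes from a monotonicity formula that goes in the opposite direction
from the usual one. The necks of the dilated catenoids foliate the interior of
$C_{\eps_n}\setminus\{0\}$. Let $a(x)$ be the waist radius of the leaf through $x$,
and let $\nu$ be its unit normal. For a stationary varifold in $C_\eps$ and a
cutoff function $\zeta$, the quantity
\begin{equation}\label{e:mono}
 R^{-d_n(\eps)}\int\zeta(a/R)\,|\nu^T|^2\,dV
\end{equation}
is nonincreasing in $R$. Dilated catenoids are classical barriers. Osserman and
Schiffer \cite{OS}, and Dierkes \cite{D} in higher dimensions, used them to prove
sharp nonexistence theorems for minimal surfaces with boundary on the two sides
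of a cone.

\subsection{Smooth surfaces}
The varifolds in (ii) are singular along infinitely many spheres, as are those of
\cite{CM}. In $\R^3$ the singularities can be removed at an arbitrarily small
cost in the exponent. Area is counted with multiplicity.

\begin{theorem}[Smooth examples]\label{t:smooth}
Let $\Pi$ be a plane in $\R^3$.
\begin{enumerate}
\item[(i)] If $0<\eps<\eps_2$, $K>0$ and $d<d_2(\eps)$, there is a connected,
complete, properly immersed minimal surface $\Sigma\subset S_{\eps,K}$, without
boundary, with $\Area(\Sigma\cap B_R)\ge R^d$ for all large $R$.
\item[(ii)] If $\eps>\eps_2$, there are such surfaces in $C_\eps$ with arbitrarily
fast growth.
\end{enumerate}
\end{theorem}

Since $d_2(\eps)>2$ for every $\eps>0$, the narrow-cone question has a negative
answer. The products $\Sigma\times\R^{n-2}$ give smooth hypersurfaces with
faster than Euclidean growth in arbitrarily narrow cones in every dimension.

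The surfaces are obtained by replacing the singular circles of a network of
catenoids by Karcher's saddle towers \cite{Kar}, as suggested in the last remark
of \cite[Section 7]{CM}. The method goes back to Kapouleas \cite{Kap} and Traizet
\cite{T}; see also \cite{CT}. Here there are infinitely many towers, and their
number grows from each scale to the next. We obtain uniform estimates by giving
each tower two ends of its own, which absorb all of its obstructions.

The surfaces are not embedded, and we do not know whether embedded examples exist
in narrow cones. We also do not know whether a smooth surface can attain
$d_2(\eps)$ exactly, or whether $d_n(\eps)$ is optimal for smooth submanifolds when
$n\ge3$.

\subsection{Holomorphic thresholds}
Let $\Pi\subset\C^N$ be a real $2q$-plane with K\"ahler angles
$0\le\theta_1\le\dots\le\theta_q\le\pi/2$. Theorems 0.1 and 8.1 of \cite{CM}
describe the proper holomorphic immersions of connected $q$-manifolds into
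$S_{\eps,K}$, except when $\eps$ lies in
\[
 \big[\tan\tfrac{\theta_1}2,\ \tan\tfrac{\theta_q}2\big)
 \qquad\text{or}\qquad
 \big[\cot\tfrac{\theta_q}2,\ \cot\tfrac{\theta_1}2\big].
\]
For curves this leaves the critical aperture. The next theorem covers every $\eps$
and shows that only the largest angle matters.

\begin{theorem}[Holomorphic thresholds]\label{t:hol}
Let $\theta=\theta_q$ and $K>0$.
\begin{enumerate}
\item[(i)] If $\eps<\tan\frac\theta2$, there is no such immersion into $S_{\eps,K}$.
\item[(ii)] If $\tan\frac\theta2\le\eps<\cot\frac\theta2$, they exist and all have
algebraic image.
\item[(iii)] If $\eps\ge\cot\frac\theta2$, there are proper holomorphic embeddings
of $\C^q$ into $S_{\eps,K}$ with arbitrarily fast growth. They can be taken in
$C_\eps$ unless $\theta=\pi/2$ and $\eps=1$.
\end{enumerate}
\end{theorem}

Part (ii) is \cite[Theorem 8.1(ii)]{CM}. The exception in (iii) is needed: when
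$\Pi\subset\C^2$ is Lagrangian, a connected proper curve in $C_1$ lies on a conic
(Proposition \ref{p:conic}).

\subsection{Organization}
Section \ref{s:mono} proves the monotonicity formula and Theorem \ref{t:main}(i).
Section \ref{s:net} constructs the extremal varifolds. Section \ref{s:glue}
proves a desingularization theorem for infinite networks, and Section
\ref{s:smooth} applies it to prove Theorem \ref{t:smooth}. Section \ref{s:hol},
which is independent of the others, treats the holomorphic case.

\section{A monotonicity formula from catenoids}\label{s:mono}

In this section we find a vector field whose divergence along every $n$-plane is
controlled by its flux, with constant $d_n$. Theorem \ref{t:main}(i) then follows
from two applications of stationarity. Put $m=n-1$, $r=|Px|$ and $h=|P^\perp x|$.

\subsection{The foliation}
The function $f$ is even and convex, and $1+f'^2=f^{2m}$. For $t>0$ the function
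$f-tf'$ is decreasing, and it vanishes at $t_n$. Hence each point of
$\{h<\eps_nr\}$ has a unique representation
\[
 (r,h)=a\,(f(t),t),\qquad a>0,\quad 0\le t<t_n .
\]
The function $a$ is homogeneous of degree one, and $a\le r$. It is smooth, also
across $h=0$, by the implicit function theorem applied to $r=af(h/a)$. Define
\[
 \nu=\frac{\nabla a}{|\nabla a|},\qquad Z=\langle x,\nu\rangle\,\nu .
\]
Given an $n$-plane $T$, let $\nu^T$ be the projection of $\nu$ to $T$. Since
$\langle x,\nabla a\rangle=a$, we have
\begin{equation}\label{e:flux}
 \langle\nabla^Ta,Z\rangle=a\,|\nu^T|^2 .
\end{equation}

\begin{lemma}\label{l:div}
At each point of $\{h<\eps_nr\}$ and for each $n$-plane $T$,
\[
 \dv_TZ\le d_n(h/r)\,|\nu^T|^2 .
\]
\end{lemma}

\begin{proof}
By continuity we may assume $h>0$. Let $e_r=Px/r$ and $e_h=P^\perp x/h$. Let $E$
be the orthogonal complement of $e_r$ in $\Pi$, and $E'$ that of $e_h$ in
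$\Pi^\perp$. With $W=(1+f'^2)^{1/2}$ we have $\nu=(e_r-f'e_h)/W$. Set
\[
 \tau=\frac{f'e_r+e_h}W,\qquad\kappa=\frac1{rW},\qquad
 w=\langle x,\nu\rangle=\frac{r-hf'}W>0,\qquad v=\langle x,\tau\rangle .
\]
Differentiating $\nu$ along the leaf and using \eqref{e:f} gives
\[
 D_e\nu=\kappa\,e\ \ (e\in E),\qquad D_\tau\nu=-m\kappa\,\tau,\qquad
 D_e\nu=-\frac{ff'}t\,\kappa\,e\ \ (e\in E').
\]
Since $(ff')'=f'^2+m(1+f'^2)\ge m$, we have $ff'/t\ge m$.

The field $\nu$ is homogeneous of degree zero and $x=w\nu+v\tau$. Therefore
$wD_\nu\nu+vD_\tau\nu=0$, that is, $D_\nu\nu=(m\kappa v/w)\,\tau$. It follows that
$D_\tau w=-m\kappa v$ and $D_\nu w=1+m\kappa v^2/w$. For $Z=w\nu$ this gives
\[
 D_\tau Z=-m\kappa w\,\tau-m\kappa v\,\nu,\qquad
 D_\nu Z=m\kappa v\,\tau+\Big(1+\frac{m\kappa v^2}w\Big)\nu .
\]
The off-diagonal terms cancel in the symmetric part of $DZ$. So this symmetric
part has eigenvalue $\kappa w$ on $E$, eigenvalue $-m\kappa w$ on $\tau$, and
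eigenvalue at most $-m\kappa w$ on $E'$. Its eigenvalue on $\nu$ exceeds
$-m\kappa w$ by
\[
 1+\frac{m\kappa(v^2+w^2)}w=1+m\,\frac{r^2+h^2}{r(r-hf')}=d_n(h/r).
\]
Writing $P_E$ for the projection to $E$, we conclude that for every vector $e$
\[
 \langle D_eZ,e\rangle\le-m\kappa w\,|e|^2+n\kappa w\,|P_Ee|^2
 +d_n(h/r)\,\langle e,\nu\rangle^2 .
\]
Now sum over an orthonormal basis of $T$. The first term contributes
$-nm\kappa w$, and the second at most $nm\kappa w$ because $\dim E=m$.
\end{proof}

Combining the lemma with \eqref{e:flux}, every smooth function $\Phi\ge0$ satisfies
\begin{equation}\label{e:key}
 \dv_T\big(\Phi(a)Z\big)\le\big(d_n(h/r)\,\Phi(a)+a\,\Phi'(a)\big)\,|\nu^T|^2 .
\end{equation}
Fix a smooth nonincreasing $\zeta$ that is $1$ on $[0,1]$ and $0$ on $[2,\infty)$.
If $V$ is stationary and supported in $C_\eps$, then integrating \eqref{e:key} with
$\Phi=\zeta(a/R)$ gives the monotonicity of \eqref{e:mono}. The proof below
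includes the errors caused by $K$.

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{t:main}\textup{(i)}]
Write $d=d_n(\eps)$. By scaling, it suffices to find $R_1$ and $C$ so that, when
$K\le1$,
\begin{equation}\label{e:goal}
 \|V\|(B_R)\le C\,R^d\,\|V\|(B_{R_1})\qquad\text{for }R\ge R_1 .
\end{equation}
Fix $\eps'\in(\eps,\eps_n)$ and $R_0$ with
$S_{\eps,1}\setminus B_{R_0}\subset C_{\eps'}$. Extend $a$ and $Z$ from a conical
neighborhood of $C_{\eps'}$ so that they are smooth and homogeneous on
$\R^{n+k}\setminus\{0\}$, with $a\le|x|\le C_1a$. Put $R_1=7C_1R_0$ and
$M=\|V\|(B_{R_1})$. On $S_{\eps,1}\setminus B_{R_0}$ we have $h/r\le\eps+1/a$, and
hence $d_n(h/r)\le d+C_2/a$.

Choose a cutoff $\chi$ that vanishes for $a\le2R_0$ and is $1$ for $a\ge3R_0$. Set
\[
 \Phi_R(a)=\chi(a)\,e^{C_2/a}\,\zeta(a/R),\qquad I(R)=\int\Phi_R(a)\,|\nu^T|^2\,dV .
\]
Apply stationarity to $\Phi_R(a)Z$ and use \eqref{e:key}. The derivative of
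$e^{C_2/a}$ cancels the error $C_2/a$, the derivative of $\chi$ contributes at most
$CM$, and the derivative of $\zeta$ contributes $-RI'(R)$. Thus
\[
 R\,I'(R)\le d\,I(R)+CM .
\]
Since $I(3R_0)\le CM$, it follows that $I(R)\le CMR^d$ for $R\ge3R_0$.

To pass from $I$ to the volume, let $\eta=\zeta(a/R)$ with $R\ge3R_0$, and apply
stationarity to $\eta^2x$. Since $|\nabla^Ta|\le C|\nu^T|$,
\[
 n\int\eta^2\,dV=-2\int\eta\,\langle\nabla^T\eta,x\rangle\,dV
 \le C\int_{\{R\le a\le2R\}}\eta\,|\nu^T|\,dV
 \le C\Big(\int\eta^2\,dV\Big)^{1/2}I(2R)^{1/2}.
\]
As $\eta=1$ on $B_R$, we get $\|V\|(B_R)\le C\,I(2R)$, and \eqref{e:goal} follows.
\end{proof}

\begin{remark}
Suppose that outside a compact set $V$ lies in $\{h\le\eps(r)\,r\}$, where
$\eps(r)$ is nonincreasing and $\int^\infty\eps(r)^2\,dr/r<\infty$. Then
$d_n(h/r)\le n+C\eps(a)^2$ far out. Replacing $e^{C_2/a}$ by
$\exp\big(C\int_a^\infty\eps(s)^2\,ds/s\big)$ in the proof gives Euclidean volume
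growth. This extends the theorem of \cite{CM1} on heights $O(r^\alpha)$ with
$\alpha<1$.
\end{remark}

\section{Extremal networks}\label{s:net}

This section proves parts (ii) and (iii) of Theorem \ref{t:main}. It is enough to
work in $\R^{n+1}$, and from now on $h=x_{n+1}$ has a sign.

\subsection*{Idea of the construction}
Equality holds in Lemma \ref{l:div} when $T$ contains $E$. For the monotone
quantity to be constant, the mass should also lie either on $\partial C_\eps$ or
along the leaves, where $\nu^T=0$. So we put almost all the mass near the two
sheets of $\partial C_\eps$, and hold these together by catenoidal necks. The necks
pull on the sheets obliquely, and the multiplicity of the sheets has to increase
outward to compensate. The use of balanced networks of catenoids, with extra ends
to absorb rounding errors, is taken from \cite[Section 7]{CM}.

\subsection{Networks of catenaries}
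Let $\cH=\{(r,h):r>0\}$ and $\be(\vartheta)=(\cos\vartheta,\sin\vartheta)$. For
$\Gamma\subset\cH$, let $\Rot\Gamma\subset\R^{n+1}$ be its rotation about the
$x_{n+1}$-axis. A \emph{catenary} is a curve for which $\Rot\Gamma$ is minimal. If
its tangent is $\be(\vartheta)$, this means that $r^m\sin\vartheta$ is constant.
Where the curve is a graph over $r$,
\begin{equation}\label{e:ode}
 \frac{d\vartheta}{d\log r}=-m\tan\vartheta .
\end{equation}
We use the following consequences.
\begin{enumerate}
\item[(C1)] A catenary that leaves a point of $\{0<h\le\eps r\}$ in the direction
$\be(\vartheta)$, with $0<\vartheta\le\arctan\eps$, is increasing and concave. It
therefore stays in that set.
\item[(C2)] Let $(r,h)$ and $(e^\rho r,h')$ be joined by a chord of bounded slope
$\sigma$, with $\rho>0$ small. Then they are joined by a graphical catenary arc
within $O(r\rho^2)$ of the chord. Its initial and final angles are
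$\arctan\sigma\pm\frac12m\sigma\rho+O(\rho^2)$, with the plus sign at the initial
point.
\item[(C3)] For each $\eps>0$, a complete catenary lies in $\{|h|\le\eps r\}$
outside a bounded set.
\end{enumerate}

If $p=a(f(t),t)$ with $0<t<t_n$, the \emph{neck} at $p$ is the arc
$\{a(f(t'),t'):|t'|\le t\}$. It joins the mirror image of $p$ to $p$ and lies in
$\{|h|\le\eps r\}$, where $\eps=t/f(t)$. It arrives at $p$ in the direction
$\be(\beta)$, where $\beta=\beta(\eps)\in(0,\pi/2)$ and $\cot\beta=f'(t)$. Since
$\eps f'(t)<1$, we have $\beta>\arctan\eps$, and \eqref{e:d} gives
\begin{equation}\label{e:gamma}
 m\,\eps\cot(\beta-\arctan\eps)=m\,\eps\,\frac{f'(t)+\eps}{1-\eps f'(t)}=d_n(\eps)-n .
\end{equation}

A \emph{network} is a countable graph whose vertices $v$ are placed at points
$p_v=(r_v,h_v)\in\cH$. Each edge is either a catenary arc between two distinct
vertices or a catenary \emph{ray} from a vertex to infinity. Edges may cross, and
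different vertices or edges may have the same image. We require that each bounded
set meets only finitely many edges. The network is \emph{balanced} if, at each
vertex, the unit tangents pointing into the edges sum to zero. In that case the
sum of the rotated edges is a stationary integral varifold, since the boundary
terms in the first variation cancel.

\subsection{One junction}
At each junction, $M_-$ arcs arrive and $M_+$ arcs leave, and there are $M_0$ necks
and $2L$ rays.

\begin{lemma}\label{l:junction}
Given $0<\eps<\eps_n$, there are a positive integer $L$ and a constant $C$ with the
following property. Let $\vartheta^-<\vartheta^+$ be sufficiently close to
$\arctan\eps$, let $\beta$ be sufficiently close to $\beta(\eps)$, and put
$\kappa=\vartheta^+-\vartheta^-$ and
\begin{equation}\label{e:mu}
 \mu=\cos\kappa+\sin\kappa\,\cot(\beta-\vartheta^+),\qquad
 \mu_0=\frac{\sin\kappa}{\sin(\beta-\vartheta^+)} .
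\end{equation}
For each integer $M_-$, there are even integers $M_+,M_0$ and angles
$0<\alpha_1<\alpha_2<\arctan(\eps/2)$ so that
$|M_+-\mu M_-|+|M_0-\mu_0M_-|\le C$ and
\begin{equation}\label{e:balance}
 M_+\be(\vartheta^+)-M_-\be(\vartheta^-)-M_0\,\be(\beta)
 +L\big(\be(\alpha_1)+\be(\alpha_2)\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The map $(\alpha_1,\alpha_2)\mapsto\be(\alpha_1)+\be(\alpha_2)$ is open on the given
range of angles. So for some $L$, the image of $L$ times this map contains a closed
disk of radius $2$, with center $y$ say. Solve
\[
 M_+^*\be(\vartheta^+)-M_0^*\,\be(\beta)=M_-\be(\vartheta^-)-y
\]
for real numbers $M_+^*,M_0^*$. By the law of sines
$\mu\,\be(\vartheta^+)-\mu_0\,\be(\beta)=\be(\vartheta^-)$, so they are within a
constant of $\mu M_-$ and $\mu_0M_-$. Rounding both to even integers changes the
left side by at most $2$, and $\alpha_1,\alpha_2$ can be chosen to cancel this.
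\end{proof}

\subsection{Proof of (ii) and (iii) in Theorem \ref{t:main}}

\begin{proof}
For (iii), add the dilates of the catenoid by $2^j$, $j\ge0$, with large
multiplicities. They lie in $C_{\eps_n}$, and each ball meets finitely many of them.

For (ii), let $\gamma=d_n(\eps)-n>0$ and $b=3/\gamma$. Define $p_j=(r_j,h_j)$ by
\[
 r_j=j^b,\qquad h_j=\eps\,r_j\,(1-j^{-1/2}).
\]
These points lie on the graph of $\eps(r-r^{1-1/(2b)})$. Hence the slope $\sigma_j$
of the chord from $p_j$ to $p_{j+1}$ satisfies
\[
 \sigma_j=\eps+O(j^{-1/2}),\qquad\sigma_j-\sigma_{j-1}=O(j^{-3/2}),
\]
while $\log(r_{j+1}/r_j)=b/j+O(j^{-2})$. For large $j$, let $\Gamma_j$ be the arc
from $p_j$ to $p_{j+1}$ given by (C2). It is within $O(r_jj^{-2})$ of its chord, and
so it lies in $\{0<h\le\eps r\}$.

Let $\vartheta_j^-$, $\vartheta_j^+$ and $\beta_j$ be the angles at $p_j$ of
$\Gamma_{j-1}$, $\Gamma_j$ and the neck. By (C2),
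\[
 \vartheta_j^\pm=\arctan\eps+O(j^{-1/2}),\qquad
 \vartheta_j^+-\vartheta_j^-=\frac{m\eps b}j+O(j^{-3/2}),
\]
and also $\beta_j=\beta(\eps)+O(j^{-1/2})$. By \eqref{e:gamma}, the numbers in
\eqref{e:mu} satisfy
\[
 \mu_j=1+\frac{\gamma b}j+O(j^{-3/2})=1+\frac3j+O(j^{-3/2}),\qquad
 \mu_{0,j}\ge\frac cj .
\]

Fix a large $j_0$ and start with an integer $M_{j_0-1}=M$. For $j\ge j_0$, apply
Lemma \ref{l:junction} with $M_-=M_{j-1}$, and call the resulting integers $M_j$ and
$M_{0,j}$. The product $\Lambda_j=\mu_{j_0}\cdots\mu_j$ is comparable to $j^3$, and
\[
 \frac{M_j}{\Lambda_j}\ge M-C\sum_{i\ge j_0}\frac1{\Lambda_i}\ge\frac M2
\]
if $M$ is large. Thus $M_j\ge cMj^3$ and $M_{0,j}\ge cMj^2-C>0$.

For each $j\ge j_0$, take $M_j$ copies of $\Gamma_j$, $M_{0,j}$ copies of the neck at
$p_j$, and the $2L$ rays from $p_j$ given by the lemma. Add $M$ copies of the ray
from $p_{j_0}$ obtained by continuing $\Gamma_{j_0-1}$ backward, through its waist
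and out to infinity. Finally, add the mirror images of all edges other than the
necks. By \eqref{e:balance} this is a balanced network. By (C1) and (C3), its
rotation $V$ lies in $C_\eps$ outside a compact set.

The multiplicity of $\Gamma_j$ is at least $c\,r_j^\gamma$, so
$\|V\|(B_R)\ge cR^{n+\gamma}$ for large $R$. After scaling down, $V$ lies in
$S_{\eps,K}$.
\end{proof}

\section{Desingularizing infinite networks}\label{s:glue}

In this section $n=2$. We show that a network with finitely many local models can
be replaced by a smooth minimal immersion.

At a vertex of a balanced network, the unit tangents, taken in cyclic order, are the
sides of a convex polygon. We call the network \emph{admissible} if the following
hold.
\begin{enumerate}
\item[(A1)] Each vertex has even degree. If the degree is at least six, its
polygon is not a parallelogram with two sides of length one.
\item[(A2)] Each vertex has two rays with linearly independent tangents.
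\item[(A3)] If $\Gamma$ is a bounded edge, no nonzero rotationally invariant Jacobi
function on $\Rot\Gamma$ vanishes on both boundary circles.
\item[(A4)] The degrees are bounded, no edge is horizontal, and up to dilation the
edges have only finitely many images.
\end{enumerate}

\begin{proposition}\label{p:glue}
Let $G$ be a connected admissible network and let $\eta>0$. There are a connected,
complete, properly immersed minimal surface $\Sigma\subset\R^3$ without boundary
and $c>0$ so that:
\begin{enumerate}
\item each point of $\Sigma$ is within $\eta|x|$ of some point $x\in\Rot G$;
\item $\Area(\Sigma\cap B_R)\ge c\sum_{|p_v|\le R/2}r_v^2$ for all $R$.
\end{enumerate}
\end{proposition}

\subsection{Saddle towers}
Let $\bS=\R/2\pi\mathbb Z$, with coordinate $t$, and let $\perp$ denote rotation by
$\pi/2$ in $\R^2$. We use the following theorem of Karcher \cite{Kar}, which rests
on \cite{JS}. See \cite{PT}, \cite{MRT} and \cite[Section 2]{CT}, where polygons that
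are not strictly convex are included.

\emph{Let $\be_1,\dots,\be_{2l}$ be the unit sides of a convex polygon that is not a
segment and, if $l\ge3$, not a parallelogram with two sides of length one. There is a
complete minimal surface $T\subset\R^2\times\bS$, invariant under $t\mapsto-t$, that
is conformally a sphere with $2l$ punctures. Its $j$-th end, or wing, is asymptotic
to a flat half-cylinder in the direction $\be_j$. The half $T\cap\{0\le t\le\pi\}$ is
a closed disk with the punctures on its boundary, and it is conjugate to a minimal
graph over the polygon.}

In particular, the Gauss map $\nu=(\nu_1,\nu_2,\nu_3)$ extends conformally to the
sphere. We may take $\nu_3>0$ inside the disk, and $\nu_3=0$ on its boundary. For
some $s_0$, the $j$-th wing has the form
\[
 (s,t)\mapsto\big(s\,\be_j+(b_j+w_j(s,t))\,\be_j^\perp,\ t\big),\qquad s\ge s_0,
\]
where $b_j$ is a constant and $w_j$ and all its derivatives are $O(e^{-s})$. The rest
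of $T$ is the \emph{core}, and we set $s=s_0$ there. A function is \emph{even} if it is
invariant under $t\mapsto-t$. Let $\cL=\Delta_T+|\nabla\nu|^2$ be the Jacobi operator.

The next lemma is known; compare \cite{CR,PT}. We include a proof by conjugate
Jacobi functions, in the manner of \cite{MR,CR}.

\begin{lemma}\label{l:nondeg}
Every bounded even solution of $\cL u=0$ is a linear combination of $\nu_1$ and $\nu_2$.
\end{lemma}

\begin{proof}
The equation is conformally invariant, so $u$ extends smoothly across the
punctures. Work on the closed disk $\D$, oriented so that $*d\nu=\nu\times d\nu$. The
functions $u,\nu_1,\nu_2$ are even, so their normal derivatives vanish on
$\partial\D$. As $u$ and the components of $\nu$ solve the same equation, there is
$W:\D\to\R^3$ with
\[
 dW=*(u\,d\nu-\nu\,du).
\]
The components $W_1,W_2$ are constant on $\partial\D$, and we take these constants to
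be zero. The formula for $dW$ gives $\langle\Delta W,\nu\rangle=0$ and
$\langle\nabla W,\nabla\nu\rangle=0$. Hence $\langle W,\nu\rangle$ is a Jacobi function,
and it vanishes on $\partial\D$. Since $\nu_3$ is a positive solution of the same
Dirichlet problem, $\langle W,\nu\rangle$ is a multiple of $\nu_3$. After adding a
constant to $W_3$, we have $\langle W,\nu\rangle=0$.

Differentiating this gives $\langle W,d\nu\rangle=*du$. The vector $d\nu\times W$ is
parallel to $\nu$, and
$\langle d\nu\times W,\nu\rangle=\langle W,*d\nu\rangle=-du$. Also
$\nu\times dW=-u\,d\nu$. Therefore $u\nu+\nu\times W$ is a constant vector, and $u$ is
its inner product with $\nu$. The coefficient of $\nu_3$ is zero because the normal
derivative of $\nu_3$ on $\partial\D$ does not vanish.
\end{proof}

Fix $\alpha\in(0,1)$. Let $C_*^{k,\alpha}(T)$ be the space of even functions whose
$C^{k,\alpha}$ norm on unit balls is $O(e^{-s/2})$, with the corresponding weighted
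norm. Let $\chi_j$ be a function of $s$ on the $j$-th wing that rises from $0$ at
$s_0$ to $1$ at $s_0+1$, extended by zero. Label the wings so that $\be_1$ and $\be_2$
are linearly independent. Define
\[
 \cX_T=C_*^{2,\alpha}(T)\times\R^{2l}\times\R^2,\qquad
 \hat x=\varphi+\sum_j\chi_j\,(\xi_j+\xi_j's)\quad\text{for }x=(\varphi,\xi,\xi')\in\cX_T,
\]
where $\xi'_j=0$ for $j>2$. Thus every wing may be translated, but only two may be
tilted.

\begin{lemma}\label{l:linear}
The map $x\mapsto\cL\hat x$ from $\cX_T$ to $C_*^{0,\alpha}(T)$ has a bounded right
inverse.
\end{lemma}

\begin{proof}
Let $g\in C_*^{0,\alpha}(T)$. On the $j$-th wing $\nu\to\pm\be_j^\perp$, so Green's
formula gives
\[
 \int_T(\nu_1,\nu_2)\,\cL(\chi_js)=\pm2\pi\,\be_j^\perp .
\]
Hence there is a unique $\xi'\in\R^2$ for which
$g_1=g-\cL(\xi_1'\chi_1s+\xi_2'\chi_2s)$ is orthogonal to $\nu_1$ and $\nu_2$.

Write $\cL u=g_1$ in a smooth conformal metric on the sphere that is invariant under
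the reflection. In a coordinate $z$ at a puncture, $|z|$ is comparable to $e^{-s}$. So
the new right side is $O(|z|^{-3/2})$ and lies in $L^{5/4}$. By Lemma
\ref{l:nondeg} and the Fredholm alternative, there is an even solution
$u\in W^{2,5/4}\subset C^0$, depending linearly and boundedly on $g$.

On each wing $u$ is bounded, and $(\partial_s^2+\partial_t^2)u=O(e^{-s/2})$ by the
Schauder estimates. Expanding in a Fourier series in $t$ gives
$u=\xi_j+O(e^{-s/2})$. The Schauder estimates then bound $u-\sum\chi_j\xi_j$ in
$C_*^{2,\alpha}$.
\end{proof}

Taking $s_0$ large, choose a smooth unit field $Y$ along $T$ that is equivariant
under the reflection, has $\langle Y,\nu\rangle>0$, and equals $\pm\be_j^\perp$ on the
$j$-th wing. Let $\cF_T(x)$ be the mean curvature of the immersion
$\mathrm{id}+\hat xY$. Then $\cF_T(0)=0$ and
$D\cF_T(0)x=\cL(\langle Y,\nu\rangle\hat x)$. Since $\langle Y,\nu\rangle=1+O(e^{-2s})$,
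the operator $D\cF_T(0)$ also has a bounded right inverse $\cG_T$. On the wings, its
coefficients differ from those of $\Delta_0=\partial_s^2+\partial_t^2$ by $O(e^{-2s})$.
Hence, for $\|g\|\le1$,
\begin{equation}\label{e:model}
 \cG_Tg=(\varphi,\xi,\xi')\qquad\Longrightarrow\qquad
 \Delta_0\varphi=g+O(e^{-s})\quad\text{for }s\ge s_0+1 .
\end{equation}
Here and below, error terms are measured in $C^{0,\alpha}$ on unit balls.

\subsection{Graphs over the edges}
Parametrize an edge from one of its vertices by $c(\sigma)$,
$0\le\sigma\le\ell\le\infty$, with $c'=r\,\be(\vartheta)$. Then
$\vartheta'=-\sin\vartheta$. If $\phi$ is the angle of rotation, then $(\sigma,\phi)$
are conformal coordinates on the rotated edge. The \emph{graph} of a function
$U(\sigma,\phi)$ with $|U|<\frac12$ is the surface whose position in $\cH$, at the angle
$\phi$, is $c+U\,c'^\perp$.

Let $H$ denote mean curvature. The product $rH$ is invariant under dilations,
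vertical translations and rotations about the axis. So on the graph
\[
 rH=A^{ij}(\vartheta,U,DU)\,U_{ij}+B(\vartheta,U,DU),
\]
where $A$ and $B$ are smooth and are the same for all edges. Moreover,
$A(\vartheta,0,0)$ is the identity and $B(\vartheta,0,0)=0$.

The rotationally invariant solutions $U=Q(\sigma)$ of $H=0$ are the nearby catenoids.
On a bounded edge, (A3) and the implicit function theorem give such a solution with
any small values $Q(0)$ and $Q(\ell)$. On a ray we prescribe small values $Q(0)$ and
$Q'(0)$. Along a ray, the heights of the nearby catenoids and their derivatives in
the parameters are $O(\log r)$, while $Q$ measures displacement in units of $r$. So in
both cases $Q$ is defined on the whole edge and vanishes for zero data, and its
derivatives in $\sigma$ and in the data are uniformly bounded.

Let $N$ be a large integer and $\delta=1/N$. We work in the quotient of $\R^3$ minus
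the axis by the rotation through $2\pi/N$. With $\phi=\delta t$, this is
$\cH\times\bS$ with the metric $dr^2+dh^2+\delta^2r^2dt^2$. Put $\sigma=\delta s$ and
$U=\delta u$, and let $J(u)=(\delta u,Du,D^2u)$, with derivatives in $(s,t)$. Then
\begin{equation}\label{e:M}
 \delta\,rH=\cM(J(u)):=A^{ij}(\vartheta,\delta u,Du)\,u_{ij}
 +\delta\,B(\vartheta,\delta u,Du).
\end{equation}

Near a vertex $v$ we use the coordinate $y=(p-p_v)/(\delta r_v)$ for $p\in\cH$. The
metric is then a constant multiple of $|dy|^2+(1+\delta y_1)^2dt^2$. If an edge leaves
$v$ in the direction $\be$, then as $\delta\to0$ the graph of $u$ converges, for
bounded $s$, to $(s\,\be+u\,\be^\perp,t)$.

\subsection{A family of immersions}
By (A1) and (A2), each vertex $v$ has a saddle tower $T_v$. Match its wings with the
edges at $v$ having the same directions, so that wings $1$ and $2$ correspond to the
rays in (A2). By (A4) only finitely many towers are needed. Consequently, all
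constants below are independent of the vertex and the edge, and they will also be
independent of $\delta$.

Form a surface $S$ from the cores of the towers and one cylinder for each edge. The
cylinder is $[s_0,\ell/\delta-s_0]\times\bS$ for a bounded edge and
$[s_0,\infty)\times\bS$ for a ray. It is attached to the cores by the coordinates
$(s,t)$ of the corresponding wings. Seen from the other end of a bounded edge, $s$
becomes $\ell/\delta-s$.

The fields $Y$ and $c'^\perp$ may have opposite signs on a wing, and $S$ need not be
orientable. So displacements and mean curvatures are really sections of a line
bundle over $S$. The signs do not affect any estimate, and we suppress them.

Let $\varrho$ equal $s_0$ on the cores. On a cylinder, let it be the coordinate $s$
measured from the nearer vertex. Let $\cY$ be the space of even sections over $S$
that are $O(e^{-\varrho/2})$ in $C^{0,\alpha}$. Let $\cX$ be the space of bounded
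families $x=(x_v)$, where $x_v=(\varphi_v,\xi_v,\xi_v')\in\cX_{T_v}$, with the supremum
norm.

Given a small $x\in\cX$, we define on each cylinder a function $u=z+\tilde u$.
\begin{itemize}
\item The function $z(s)=\delta^{-1}Q(\delta s)$ is a rotationally invariant solution.
If the edge is the $j$-th wing of $v$, then $z=b_j+\xi_{v,j}$ at $s=0$. For a bounded
edge this is imposed at both ends. For a ray we also impose $z'(0)=\xi'_{v,j}$.
\item The function $\tilde u$ is the sum of $\omega_v\,(w_j+\varphi_v)$ over the
vertices $v$ of the edge. On a ray $\omega_v=1$. On a bounded edge, $\omega_v$ is a
cutoff with bounded derivatives that is $1$ for $s\le0.6\,\ell/\delta$ and $0$ for
$s\ge0.7\,\ell/\delta$, where $s$ is measured from $v$.
\end{itemize}
Define $X_x:S\to\cH\times\bS$ to be the graph of $u$ where $\varrho\ge s_0+1$. On the
core of $T_v$, let it be $\mathrm{id}+\varphi_vY$ in the coordinates $(y,t)$. For
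$s_0\le s\le s_0+1$, interpolate linearly between these two maps in the coordinates
$(y,t)$, using $\chi_j$. This is an immersion when $x$ and $\delta$ are small, and it is
equivariant under $t\mapsto-t$. Let $\cF(x)$ be the function $\delta\,rH$ of $X_x$.

\begin{lemma}\label{l:est}
There are $\kappa_0>0$ and $C$ so that, for all small $\delta$:
\begin{enumerate}
\item[(a)] $\cF$ is a $C^2$ map from $\{\|x\|<\kappa_0\}\subset\cX$ to $\cY$, with
$\|D^2\cF\|\le C$;
\item[(b)] $\|\cF(0)\|\to0$ as $\delta\to0$;
\item[(c)] there is a linear map $\cG:\cY\to\cX$ with $\|\cG\|\le C$ so that
$\|D\cF(0)\,\cG-\mathrm{Id}\|\to0$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat a bounded region around each core and the cylinders separately.

\emph{Near the cores.} Fix $s_1>s_0+1$ and let $\delta\to0$. For $s\le s_1+1$, the
function $z$ converges to $b_j+\xi_{v,j}+\xi'_{v,j}s$, together with its derivatives in
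$s$ and its first two derivatives in $x$. This follows from
$z(s)=z(0)+\int_0^sQ'(\delta s')\,ds'$, since the data for $Q$ other than $\xi'$ carry a
factor $\delta$. Thus $X_x$ converges to $\mathrm{id}+\hat x_vY$, and the rescaled metric
converges to the flat one. Hence, on the part of $\{\varrho\le s_1+1\}$ around $v$,
\begin{equation}\label{e:near}
 \cF(x)\longrightarrow\cF_{T_v}(x_v)\qquad\text{in }C^{0,\alpha},
\end{equation}
with two derivatives in $x$, and uniformly in $v$.

\emph{On the cylinders.} Since $\cM(J(z))=0$, for $\varrho\ge s_0+1$ we have
\begin{equation}\label{e:far}
 \cF(x)=\Big(\int_0^1D\cM\big(J(z)+\lambda J(\tilde u)\big)\,d\lambda\Big)\,J(\tilde u).
\end{equation}
The components of $J(z)$ are $Q$, $Q'$ and $\delta Q''$. So $J(z)$ is a smooth function
of $x$ with values in the unweighted space $C^{0,\alpha}$, with uniformly bounded
derivatives. At $x=0$ it is $O(\delta)$. The factor $J(\tilde u)$ is affine in $x$ and
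is $O(e^{-\varrho/2})$. At $x=0$ it is $O(e^{-\varrho})$. Together with \eqref{e:near},
this proves (a).

It also shows that $\cF(0)=O(e^{-\varrho})$, so the weighted norm of $\cF(0)$ on
$\{\varrho\ge s_1\}$ is at most $Ce^{-s_1/2}$. On $\{\varrho\le s_1+1\}$ it tends to zero
by \eqref{e:near}. Letting $\delta\to0$ and then $s_1\to\infty$ proves (b).

\emph{The approximate inverse.} Let $\{\psi_v\}$ be a partition of unity on $S$ with
bounded derivatives, where $\psi_v=1$ on the core and the rays of $v$. On each bounded
cylinder it depends only on $s$, and it changes only within distance one of the
middle. Regard $\psi_vg$ as a function on $T_v$, and set
\[
 (\cG g)_v=\cG_{T_v}(\psi_vg).
\]
Since $s\le\varrho+2$ on the support of $\psi_v$, we have $\|\cG\|\le C$.

Let $\|g\|\le1$ and $x=\cG g$. By \eqref{e:near}, $D\cF(0)x-g$ tends to zero on
$\{\varrho\le s_1+1\}$, uniformly in $g$. On the cylinders, we differentiate
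\eqref{e:far} at $0$. The terms where the derivative falls on the integral are
$O(e^{-\varrho})$. By \eqref{e:M}, the integral itself is $D\cM(0)+O(\delta+e^{-\varrho})$,
and $D\cM(0)J=\Delta_0+O(\delta)$. Therefore
\[
 D\cF(0)x=\Delta_0\Big(\sum_v\omega_v\varphi_v\Big)
 +O\big(\delta e^{-\varrho/2}+e^{-\varrho}\big).
\]
By \eqref{e:model} and $\omega_v\psi_v=\psi_v$, we have
$\sum_v\omega_v\Delta_0\varphi_v=g+O(e^{-\varrho})$. Where $\omega_v$ is not locally
constant, $s\ge\varrho+0.2\,\ell/\delta$. So the terms containing derivatives of
$\omega_v$ are $O(e^{-c/\delta}e^{-\varrho/2})$. Thus the weighted norm of $D\cF(0)x-g$ on
$\{\varrho\ge s_1\}$ is at most $C(\delta+e^{-s_1/2}+e^{-c/\delta})$. Letting $\delta\to0$
and then $s_1\to\infty$ proves (c).
\end{proof}

\subsection{Proof of Proposition \ref{p:glue}}

\begin{proof}
We may assume $\eta<1/2$. Consider the map $g\mapsto g-\cF(\cG g)$ on the closed ball
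of radius $\kappa$ in $\cY$. By Lemma \ref{l:est}, if $\kappa$ is small and then
$\delta$ is small, its derivative has norm at most $1/2$ and its value at $0$ has norm
at most $\kappa/2$. So it has a fixed point $g$. With $x=\cG g$, the immersion $X_x$
is minimal. It is of class $C^{2,\alpha}$, and hence parametrizes a smooth surface.

Let $\Sigma$ be the $N$-fold cover of $S$ obtained by lifting $X_x$ to $\R^3$. The
surface $S$ is connected, and the circle of any cylinder goes once around $\bS$. So
$\Sigma$ is connected.

On the cylinders $|U|\le C(\delta+\kappa)$, and the core at $v$ is mapped within
$C\delta r_v$ of $p_v$. This gives (1) when $\kappa$ and $\delta$ are small. Each ray
goes to infinity and each bounded set meets only finitely many edges, so the same
estimates show that the immersion is proper. It is therefore complete. Finally, the
lift of the core at $v$ lies in $B_{2|p_v|}$ and has area at least $c\,r_v^2$, where
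$c$ depends on $\delta$ but not on $v$. This gives (2).
\end{proof}

\section{Smooth surfaces with rapid growth}\label{s:smooth}

We now apply Proposition \ref{p:glue} to two networks. The first is a self-similar
version of the network of Section \ref{s:net}. To keep the degrees bounded, we
increase the number of vertices at each scale instead of the multiplicities.

\begin{proof}[Proof of Theorem \ref{t:smooth}\textup{(i)}]
We may assume $d>2$. Choose $\eps'<\eps''<\eps$ with $d_2(\eps')>d$. For small
$\rho>0$, let $p_j=e^{j\rho}(1,\eps')$, and let $\Gamma_j$ be the arc from $p_j$ to
$p_{j+1}$ given by (C2). These arcs lie in $\{0<h\le\eps''r\}$. Their angles at each
$p_j$ are
\[
 \vartheta^\pm=\arctan\eps'\pm\tfrac12\eps'\rho+O(\rho^2).
\]
Apply Lemma \ref{l:junction} with aperture $\eps'$. By \eqref{e:gamma}, we have
$\mu=1+(d_2(\eps')-2)\rho+O(\rho^2)$ and $\mu_0>0$. Fix $\rho$ so small that
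$\mu>e^{(d-2)\rho}$. Then fix an even $M_-$ so large that $M_0>0$ and
\[
 \lambda:=M_+/M_->e^{(d-2)\rho}.
\]
Put $k_0=M_-$ and $k_{j+1}=\lfloor\lambda k_j\rfloor$. Since $M_+-M_-\ge2$, we have
$1/(\lambda-1)\le k_0/2$, and induction gives
\[
 k_j-\frac1{\lambda-1}\ge\lambda^j\Big(k_0-\frac1{\lambda-1}\Big)\ge\frac{k_0}2\,\lambda^j .
\]

For each $j\ge0$, place $k_j$ vertices at $p_j$. From each of them start $M_+$ edges
along $\Gamma_j$ and the $2L$ rays of Lemma \ref{l:junction}. Of the
$k_jM_+\ge k_{j+1}M_-$ edges along $\Gamma_j$, attach $M_-$ to each vertex at $p_{j+1}$,
and continue the others to infinity as rays. When $j=0$, arrange that one vertex at
$p_1$ receives an edge from each of the $M_-$ vertices at $p_0$. Give each vertex at
$p_0$ a further $M_-$ rays by continuing $\Gamma_{-1}$ backward. Finally, add the mirror
image of all this, and join each vertex to its mirror image by $M_0$ necks.

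The resulting network $G$ is connected, and it is balanced by \eqref{e:balance}. The
degrees are even and there are five distinct directions at each vertex, which gives
(A1). The rays at the angles $\alpha_1,\alpha_2$ give (A2), and (A4) is clear. On
$\Rot\Gamma_j$ the vertical component of the normal is a nowhere vanishing Jacobi
function. On a rotated neck, so is $\langle x,\nu\rangle$. Sturm's separation theorem
then gives (A3).

By (C1) and (C3), $\Rot G$ lies in $C_{\eps''}$ outside a compact set. So for small
$\eta$, the surface $\Sigma$ of Proposition \ref{p:glue} lies in $C_\eps$ outside a
compact set. If $R\ge2|p_j|$, its area in $B_R$ is at least
$c\,k_je^{2j\rho}\ge c\,(\lambda e^{2\rho})^j$. Hence the area is at least $cR^{d'}$ for
large $R$, where $d'=2+\rho^{-1}\log\lambda>d$. Scaling down puts $\Sigma$ in
$S_{\eps,K}$ and changes only $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}\textup{(ii)}]
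Let $\lambda$ be large, and let $\Gamma^j$ be the complete catenary
$\lambda^j(\cosh t,t)$. The curves $\Gamma^j$ and $\Gamma^{j+1}$ cross transversally at two
points, with parameters $\pm t''$ on $\Gamma^j$ and $\pm t'$ on $\Gamma^{j+1}$. Here
$t''=\lambda t'$ and $\cosh t''=\lambda\cosh t'$, so that $t'<t_2<t''$.

The rotationally invariant Jacobi functions are spanned by $\tanh t$ and
$t\tanh t-1$. So for $u_1,u_2>0$, the arc $-u_1\le t\le u_2$ satisfies (A3) unless
$g(u_1)+g(u_2)=0$, where $g(t)=t-\coth t$. We have $g(t')<0<g(t'')$. Since
$t''=O(\log\lambda)$ and $\coth t'\ge\lambda/t''$, we also have $g(t')+g(t'')<0$ for large
$\lambda$. Thus (A3) holds whenever $u_1,u_2\in\{t',t''\}$.

Choose nonnegative integers $j_0,j_1,\dots$ with $|j_{i+1}-j_i|=1$ and $j_i\to\infty$,
and take one copy of $\Gamma^{j_i}$ for each $i$. Join the $i$-th and $(i+1)$-st copies by
a vertex of degree four. Place it at their upper crossing if $i$ is even, and at their
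lower crossing if $i$ is odd. At each vertex, each of the two catenaries contributes a
ray. So this is a connected admissible network, and its rotation lies in $C_{\eps_2}$.
For small $\eta$, Proposition \ref{p:glue} gives a surface in $C_\eps$. The constant $c$
there does not depend on the sequence $(j_i)$, since the local models do not. Letting
$j_i\to\infty$ slowly makes the area grow as fast as we wish.
\end{proof}

\section{The holomorphic thresholds}\label{s:hol}

In this section we prove parts (i) and (iii) of Theorem \ref{t:hol}, and then treat the
exceptional cone.

Put $s_j=\sin(\theta_j/2)$ and $c_j=\cos(\theta_j/2)$, so that $s_j\le c_j$. By
\cite[Lemmas 2.2 and 8.2]{CM} and their proofs, there are unitary coordinates
$(z_1,\dots,z_q,w_1,\dots,w_q,w')$ on $\C^N$ in which
\[
 |Px|^2=\sum_j|c_jz_j+s_j\bar w_j|^2,\qquad
 |P^\perp x|^2=\sum_j|s_jz_j-c_j\bar w_j|^2+|w'|^2 .
\]
The coordinate $w_j$ is omitted when $\theta_j=0$. Hence the function
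$\rho_\eps=\eps^2|Px|^2-|P^\perp x|^2$ is given by
\begin{equation}\label{e:rho}
 \rho_\eps=\sum_j\Big[(\eps^2c_j^2-s_j^2)|z_j|^2+(\eps^2s_j^2-c_j^2)|w_j|^2
 +2(1+\eps^2)s_jc_j\Real(z_jw_j)\Big]-|w'|^2 .
\end{equation}

\subsection{Nonexistence}

\begin{proof}[Proof of Theorem \ref{t:hol}\textup{(i)}]
Suppose that such an immersion exists. By the proper mapping theorem, its image $X$ is
an analytic set of pure dimension $q$. On $\{z=0\}$ we have $|Px|\le|P^\perp x|$. Since
$\eps<1$, it follows that $z=(z_1,\dots,z_q)$ is proper on $S_{\eps,K}$. So
$z:X\to\C^q$ is proper with finite fibers, and hence is onto. Therefore
\[
 X'=X\cap\{z_1=\dots=z_{q-1}=0\}
\]
is nonempty and has dimension at least one at each of its points.

Choose $\eps'$ with $\eps<\eps'<\tan(\theta_q/2)$. By \eqref{e:rho}, $-\rho_{\eps'}$ is
strictly plurisubharmonic on $\{z_1=\dots=z_{q-1}=0\}$. On the other hand,
$\rho_{\eps'}\to\infty$ at infinity in $S_{\eps,K}$, so it attains its minimum on $X'$.
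This contradicts the maximum principle.
\end{proof}

\subsection{Rapid growth at and above the critical aperture}

\begin{proof}[Proof of Theorem \ref{t:hol}\textup{(iii)}]
Here $\theta_q>0$ and $\eps\ge1$. Given $\Lambda>1$ and positive numbers $\lambda_j$,
define the entire function
\[
 g(\zeta)=1+\log\Lambda-\zeta+\sum_{j\ge1}2^{-j}e^{\lambda_j(\zeta-j)} .
\]
Consider the map of $\C^q$ that sends $(z_1,\dots,z_{q-1},\zeta)$ to the point with the
same $z_1,\dots,z_{q-1}$, with
\[
 z_q=e^{g(\zeta)},\qquad w_q=\zeta\,e^{-g(\zeta)},
\]
and with all other coordinates zero. Since $z_qw_q=\zeta$, it is a proper embedding.

\emph{The cone condition.} In \eqref{e:rho}, the terms with $j<q$ are nonnegative on the
image. The coefficient of $|w_q|^2$ is nonnegative because $\eps\ge\cot(\theta_q/2)$. So
\[
 \rho_\eps\ge(\eps^2c_q^2-s_q^2)\,|z_q|^2+2(1+\eps^2)s_qc_q\Real\zeta ,
\]
which is nonnegative when $\Real\zeta\ge0$. When $\Real\zeta<0$, the series in $g$ is
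bounded by one, and so $|z_q|\ge\Lambda(1+|\Real\zeta|)$. The coefficient of $|z_q|^2$ is
positive unless $\theta_q=\pi/2$ and $\eps=1$. Apart from that case, the image therefore
lies in $C_\eps$ for large $\Lambda$. In that case,
\[
 |P^\perp x|^2-|Px|^2\le2|x|/\Lambda,\qquad\text{and so}\qquad
 |P^\perp x|-|Px|\le2/\Lambda .
\]
The image then lies in $S_{1,K}$ for large $\Lambda$.

\emph{Growth.} The image is a product with $\C^{q-1}$, so it suffices to estimate the area
$A(R)$ of the curve $(z_q,w_q)$ in $B_R$. Let $v=\Real g$. The points with $|\zeta|<R$ and
$0<v<1$ are mapped into $B_{R+3}$, and at these points $|z_q'|\ge|\nabla v|$. Let $\psi$ be
the convex function that vanishes on $(-\infty,0]$ and has $\psi''=\mathbf 1_{(0,1)}$. Then
\[
 A(R+3)\ge\int_{|\zeta|<R}\Delta\psi(v)\ge\frac{2\pi}{\log R}\,\big(M(R)-M(1)\big),
\]
where $M(R)$ is the mean of $\psi(v)$ on $|\zeta|=R$. The number $M(1)$ is bounded
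independently of the $\lambda_j$. Since $\psi(v)$ is nonnegative and subharmonic, for
$R\ge2(j+1)$ we have
\[
 3M(R)\ge\psi\big(v(j+1)\big)\ge2^{-j}e^{\lambda_j}-j-1 .
\]
Choosing the $\lambda_j$ large makes $A(R)$ as large as we wish for all large $R$.
\end{proof}

\subsection{The critical Lagrangian cone}
If $\Pi\subset\C^2$ is Lagrangian, then $C_1=\{\Real(zw)\ge0\}$ by \eqref{e:rho}.
Forstneri\v c and Globevnik \cite{FG} showed that this cone contains no proper disk, and
\cite[Section 6]{CM} gives examples that are unions of conics. There are no other
curves in it.

\begin{proposition}\label{p:conic}
If $\Sigma$ is a connected Riemann surface and $(z,w):\Sigma\to\{\Real(zw)\ge0\}$ is a
proper holomorphic map, then $zw$ is constant.
\end{proposition}

\begin{proof}
Let $F=1/(1+zw)$ and $M=\sup|F|\le1$. On the set $\{|F|\ge M/2\}$, the product $zw$ is
bounded. Let $\ell=\log\max(|z|,|w|)$. If $\ell_0$ is large, then $|z|\ne|w|$ on
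\[
 \Omega=\{|F|\ge M/2,\ \ell\ge\ell_0\},
\]
so $\ell$ is harmonic there. For $\eta>0$, the harmonic function
$\log|F|-\eta(\ell-\ell_0)$ tends to $-\infty$ at infinity in $\Omega$. It is therefore
bounded by its supremum on $\partial\Omega$. Letting $\eta\to0$ shows that $M$ is the
maximum of $|F|$ on the compact set $\{\ell\le\ell_0\}$. By the maximum principle, $F$ is
constant.
\end{proof}

\end{document}
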